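\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fe{\mathfrak e}
\newcommand\ff{\mathfrak f}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cQ{\mathcal Q}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
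\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\QGr{\operatorname{\sf QGr}}
\newcommand\Projnc{\operatorname{Proj}_{nc}}

\title[Quotients of Artin--Schelter regular algebras]
{Algebras Finite over Their Centers are Quotients of Artin--Schelter Regular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every projective scheme embeds in a projective space. We prove an analogue for all non-commutative projective schemes that are finite over their centers. Over any field, a finitely generated connected graded algebra that is a finite module over its center is a quotient of a noetherian Artin--Schelter regular domain. The regular algebra can be taken to be Calabi--Yau, with the Hilbert series of a weighted polynomial ring. In positive characteristic it is itself finite over its center, and this determines all quotients of noetherian PI regular algebras. The main step is to show that a Lie algebra that is a finite module over a finitely generated commutative algebra is a quotient of one that is free of finite rank over a polynomial ring.
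\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Artin--Schelter regular algebras serve as the homogeneous coordinate rings of non-commutative projective spaces, and our subject is the question of which algebras are their quotients. We work over an arbitrary field $k$. The generators of a graded algebra may have any positive degrees.

\subsection{$\Projnc(A)$ and its closed subschemes}
Let $A$ be a noetherian connected graded $k$-algebra. Following Artin and Zhang \cite{AZ}, the quasi-coherent sheaves on $\Projnc(A)$ are the objects of $\QGr(A)$, the category of graded $A$-modules modulo the sums of finite dimensional ones. A graded surjection $A\to B$ exhibits $\Projnc(B)$ as a closed subscheme of $\Projnc(A)$.

\subsubsection{The embedding problem}
A commutative $B$ is a quotient of a polynomial ring because polynomial rings are free commutative algebras. Regular algebras have no such universal property, and a free associative algebra on two or more generators is not noetherian. One is left with the following problem.
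\begin{quote}
Which graded algebras are quotients of noetherian Artin--Schelter regular algebras? Geometrically, which non-commutative projective schemes embed in a non-commutative weighted projective space?
\end{quote}
Being noetherian is not enough. Such quotients satisfy the condition $\chi$ \cite[\S8]{AZ}, and there are noetherian graded domains that do not \cite{SZ1}.

\subsubsection{}
The algebras nearest to the commutative ones are those that are finite modules over their centers. They include the section rings of all orders and Azumaya algebras on projective varieties. To our knowledge the problem has been open for this class, and even for Azumaya algebras on smooth varieties. We solve it for the whole class.

\begin{theorem}\label{thm.main}
Let $B$ be a finitely generated connected graded $k$-algebra that is a finite module over its center. There is a surjective homomorphism of graded algebras $A\to B$ such that
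\begin{enumerate}
\item $A$ is Artin--Schelter regular and Calabi--Yau;
\item $A$ is a strongly noetherian domain with the Hilbert series of a weighted polynomial ring;
\item $A$ is Auslander regular and Cohen--Macaulay;
\item if $k$ has positive characteristic, $A$ is a finite module over its center.
\end{enumerate}
\end{theorem}

No hypothesis is made on the singularities of $B$, and $B$ need not be semiprime.

\subsection{Lie algebras over polynomial rings}
The algebra $A$ will be the enveloping algebra $U_Z(\g)$ of a Lie algebra $\g$ that is free of finite rank over a polynomial ring $Z$.

\subsubsection{}
The ideal $B_{\ge1}$, with the commutator bracket, is a Lie algebra and a finite module over the center of $B$. It is rarely a free module. One can present it as a quotient of a free module and lift the structure constants, but the lifted constants need not satisfy the Jacobi identity. The next result overcomes this by changing the ring of scalars along with the module.

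\begin{theorem}\label{thm.cover}
Let $Z$ be a finitely generated commutative connected graded $k$-algebra, and let $\g$ be a positively graded Lie $Z$-algebra that is a finite $Z$-module. There are
\begin{enumerate}
\item a weighted polynomial ring $Z'$ and a graded surjection $\alpha:Z'\to Z$,
\item a positively graded Lie $Z'$-algebra $\g'$ that is free of finite rank over $Z'$, and
\item a surjective $\alpha$-semilinear homomorphism of graded Lie algebras $\g'\to\g$.
\end{enumerate}
\end{theorem}

\subsubsection{}
The proof is by noetherian induction on the ideals of $\g$. We first find a non-zero ideal $\h$ that is a retract of a Lie algebra $N$ which is a Cohen--Macaulay module over a larger ring, and on which $\g$ acts. By induction, $\g/\h$ is a quotient of a Lie algebra $\ff$ that is free over some polynomial ring. The extension of $\g/\h$ by $\h$ gives rise to an extension of $\ff$ by $N$. Its two ends live over different rings, but there is a complete intersection over which both become maximal Cohen--Macaulay. We then restrict scalars to a Noether normalization.

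\subsection{Some consequences}

\subsubsection{Orders and fat points}
Every projective scheme $X$ equipped with a coherent sheaf of algebras is a closed subscheme of $\Projnc(A)$ for a regular algebra $A$. In particular, over an algebraically closed field, every Azumaya algebra of degree $m>1$ on $X$ is realized by a family of fat points of multiplicity $m$ in a non-commutative weighted projective space (\S\ref{ssec.orders}).

\subsubsection{Ungraded algebras}
By homogenizing, one sees that every finitely generated algebra that is finite over its center, graded or not, is a homomorphic image of a noetherian domain of finite global dimension. More generally, Corollary \ref{cor.ungraded} describes all homomorphic images of the algebras $U_Z(\g)$.

\subsubsection{Positive characteristic}
In characteristic $p>0$, the homomorphic images of noetherian PI Artin--Schelter regular algebras are exactly the finitely generated algebras that are finite over their centers (Theorem \ref{thm.charp}). Also, every affine Poisson scheme of finite type is a closed Poisson subscheme of an affine space (Corollary \ref{cor.poisson}).

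\subsection{Earlier work}

\subsubsection{Known embeddings}
The embeddings we know of in the literature concern particular families. Twisted homogeneous coordinate rings of elliptic curves occur as quotients of Sklyanin algebras \cite{ATV,TV}, and twists of quadric surfaces are embedded in quantum $\PP^3$'s in \cite{VV,ShV}. Kirkman, Kuzmanovich, and Zhang \cite{KKZ} study the algebras that are quotients of regular algebras by regular normalizing sequences.

\subsubsection{Homogenized enveloping algebras}
When $Z=k[t]$ and $\g=t\,\g_0[t]$ for a finite dimensional Lie algebra $\g_0$, the algebra $U_Z(\g)$ is the homogenized enveloping algebra of $\g_0$. The idea of treating it as the coordinate ring of a non-commutative projective space is found in the work of Le Bruyn and Smith \cite{LBS} and of Le Bruyn and Van den Bergh \cite{LBV}. That the algebras $U_Z(\g)$ are regular is standard. What is new here is that they have so many quotients.

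\subsubsection{Kawasaki's results}
We use Kawasaki's theorem that every projective variety has a Cohen--Macaulay modification \cite{Kaw00}, in the form given by \v{C}esnavi\v{c}ius \cite{Ces}. The construction in \S\ref{sec.thick} is a variation on arithmetic Macaulayfication, in which a ring or module is made Cohen--Macaulay by passing to a Rees algebra or Rees module \cite{Kaw02,CH,CC}. Our induction only needs such a statement for some non-zero submodule, and that has a short direct proof.

\subsection{What remains open}
We do not settle the embedding problem for all noetherian algebras that satisfy $\chi$, nor for noetherian PI algebras that are not finite over their centers. Our algebra $A$ usually has generators of degree greater than one, even when $B$ does not, and we do not know whether this can be avoided. Nor do we know whether $A$ can be chosen to be PI in characteristic zero.

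\subsection{The structure of the paper}
Section \ref{sec.prelim} fixes terminology and collects the properties of $U_Z(\g)$. Section \ref{sec.thick} constructs the Cohen--Macaulay Lie algebra $N$, and Section \ref{sec.cover} uses it to prove Theorem \ref{thm.cover}. Theorem \ref{thm.main} and its geometric and ungraded forms are deduced in Section \ref{sec.assoc}. Section \ref{sec.charp} treats positive characteristic.

\section{Preliminary notions}\label{sec.prelim}

\subsection{Regular algebras}
A connected graded algebra $A$ is {\sf Artin--Schelter regular} of dimension $n$ if it has global dimension $n$ and finite Gelfand--Kirillov dimension, and $\Ext^i_A(k,A)$ is zero for $i\ne n$ and one-dimensional for $i=n$, on either side. It is {\sf strongly noetherian} if $A\otimes_kT$ is noetherian for every commutative noetherian $k$-algebra $T$. For the Auslander and Cohen--Macaulay conditions see \cite{Lev}, and for the Calabi--Yau condition see \cite{RRZ}.

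\subsection{Cohen--Macaulay modules}\label{ssec.CM}
A {\sf base ring} is a finitely generated commutative connected graded $k$-algebra. A {\sf polynomial ring} is a base ring freely generated by homogeneous elements. We use the following standard facts \cite[\S\S1.5, 2.1, 2.2]{BH}.
\begin{itemize}
\item[(a)] The depth and dimension of a graded module do not depend on the base ring over which it is finite.
\item[(b)] A base ring $C$ is finite over a graded polynomial subring. A finite graded $C$-module that is Cohen--Macaulay of dimension $\dim C$ is free over that subring.
\item[(c)] A proper homogeneous ideal of height $c$ in a polynomial ring contains a homogeneous regular sequence of length $c$.
\end{itemize}
We also use the following case of \cite[Thm.~1.6]{Ces}; see also \cite{Kaw00}.

\begin{theorem}\label{thm.macaulay}
If $X$ is an integral projective $k$-scheme, there is a birational morphism $Y\to X$ with $Y$ integral, projective, and Cohen--Macaulay.
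\end{theorem}

\subsection{Finite Lie algebras and free covers}\label{ssec.covers}
Let $Z$ be a base ring. A {\sf finite Lie $Z$-algebra} is a finitely generated graded $Z$-module $\g=\g_{\ge1}$ with an alternating $Z$-bilinear bracket that satisfies the Jacobi identity and $[\g_a,\g_b]\subseteq\g_{a+b}$. Its ideals are understood to be graded $Z$-submodules.

A {\sf free cover} of $(Z,\g)$ consists of a polynomial ring $Z'$, a finite Lie $Z'$-algebra $\g'$ that is a free $Z'$-module, a graded $k$-algebra homomorphism $\alpha:Z'\to Z$, and a surjective graded Lie homomorphism $\beta:\g'\to\g$ that is $\alpha$-semilinear; i.e., $\beta(zx)=\alpha(z)\beta(x)$. The word ``free'' always refers to the module structure.

If a free cover exists, there is one in which $\alpha$ is surjective. Indeed, adjoin variables $y_1,\dots,y_l$ to $Z'$, send them to homogeneous generators of $Z$, and replace $\g'$ by $\g'[y_1,\dots,y_l]$. Thus Theorem \ref{thm.cover} says that every finite Lie algebra has a free cover.

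\subsection{The algebras $U_Z(\g)$}
We write $U_Z(\g)$ for the quotient of the tensor algebra $T_Z(\g)$ by the relations $xy-yx=[x,y]$. It is a connected graded $k$-algebra, and $Z$ maps to its center.

\begin{proposition}\label{prop.U}
Let $Z=k[z_1,\dots,z_d]$ be a polynomial ring, let $\g$ be a finite Lie $Z$-algebra that is free with homogeneous basis $x_1,\dots,x_n$, and let $A=U_Z(\g)$.
\begin{enumerate}
\item $A$ is a strongly noetherian domain with the same Hilbert series as $Z[x_1,\dots,x_n]$.
\item $A$ is Artin--Schelter regular of dimension $d+n$, Auslander regular, and Cohen--Macaulay.
\item If $\tr(\ad x)=0$ for all $x\in\g$, then $A$ is Calabi--Yau.
\item If $k$ has characteristic $p>0$, then $A$ is a finite module over its center.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Filter $A$ by giving $Z$ order $0$ and $\g$ order $1$. By the Poincar\'e--Birkhoff--Witt theorem the associated graded ring is the commutative polynomial ring $Z[x_1,\dots,x_n]$. This gives the Hilbert series and shows that $A$ is a domain. If $T$ is commutative noetherian, the associated graded ring of $A\otimes_kT$ is a polynomial ring over $T$, so $A\otimes_kT$ is noetherian.

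(2) The $z_i$ form a central regular sequence in $A$. The quotient by them is the enveloping algebra of the finite dimensional graded Lie algebra $\fn=\g/Z_{\ge1}\g$. Order the basis so that $\deg x_1\ge\dots\ge\deg x_n$. Since $[x_i,\fn]$ lies in degrees greater than $\deg x_i$, it lies in the span of $x_1,\dots,x_{i-1}$. Hence each term of
$$
z_1,\dots,z_d,\;x_1,\dots,x_n
$$
is central and regular modulo the preceding terms, and the quotient by all of them is $k$.

By change of rings, $k$ has projective dimension $d+n$ over $A$, and this is the global dimension of $A$. The condition on $\Ext^i_A(k,A)$ follows from Rees's lemma. Finally, being Auslander--Gorenstein and Cohen--Macaulay lifts from the quotient by a homogeneous regular normal element of positive degree \cite[Thm.~5.10]{Lev}.

(3) Regard $(Z,\g)$ as a Lie--Rinehart algebra with zero anchor. Lambre and Le Meur \cite[\S1]{LL} show that the enveloping algebra of a Lie--Rinehart algebra that is free of finite rank over a Calabi--Yau ring is skew Calabi--Yau, and they compute a Nakayama automorphism. When the anchor is zero, that automorphism fixes $Z$ and sends $x\in\g$ to $x\pm\tr(\ad x)$, the sign depending on conventions. It is therefore the identity.

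(4) This is Jacobson's argument \cite{Jac}. The $Z$-submodule of $\End_Z(\g)$ generated by the maps $(\ad x_i)^{p^l}$, $l\ge0$, is finitely generated. So there is a relation $(\ad x_i)^{p^m}=\sum_{l<m}a_l(\ad x_i)^{p^l}$ with $a_l\in Z$. Since $\ad(x^p)=(\ad x)^p$ in $A$, the element
$$
c_i:=x_i^{p^m}-\sum_{l<m}a_lx_i^{p^l}
$$
is central. Its symbol is a power of $x_i$, so $A$ is finite over $Z[c_1,\dots,c_n]$.
\end{proof}

\section{A Cohen--Macaulay thickening of a torsion-free Lie algebra}\label{sec.thick}

In this section $R$ is a base ring that is a domain, and $M$ is a non-zero finite Lie $R$-algebra that is torsion-free as an $R$-module. We show that some non-zero ideal of $M$ is a retract of a Cohen--Macaulay Lie algebra, compatibly with the endomorphisms of the module $M$.

\subsection{The statement}
Let $K$ be the $\ZZ$-graded ring obtained from $R$ by inverting all non-zero homogeneous elements, and let $M_K=K\otimes_RM\supseteq M$. Let $\mathbf t=(t_1,\dots,t_m)$ be indeterminates of degree one. Then $M_K[\mathbf t]$ is a graded Lie $K[\mathbf t]$-algebra. Every $R$-linear endomorphism of $M$ extends uniquely to a $K[\mathbf t]$-linear endomorphism of $M_K[\mathbf t]$.

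\begin{proposition}\label{prop.thick}
Let $m\ge1$. There are a base ring $R'$ of dimension $\dim R+m$ with
$$
R\;\subseteq\;R'\;\subseteq\;R+(\mathbf t)K[\mathbf t]
$$
as graded rings, and a finitely generated graded $R'$-submodule $N\subseteq M_K[\mathbf t]$, concentrated in positive degrees, such that
\begin{enumerate}
\item $N$ is Cohen--Macaulay of dimension $\dim R'$;
\item $N=\h\oplus N^+$, where $\h$ is a non-zero graded $R$-submodule of $M$ and $N^+=N\cap(\mathbf t)M_K[\mathbf t]$;
\item $[N,N]\subseteq N$;
\item $\phi(N)\subseteq N$ for every $R$-linear endomorphism $\phi$ of $M$ that is homogeneous of degree $\ge0$.
\end{enumerate}
\end{proposition}

It is enough to treat $m=1$, because one can then pass to $R'[t_2,\dots,t_m]$ and $N[t_2,\dots,t_m]$. We write $t=t_1$. If $R=k$, take $R'=k[t]$ and $N=M[t]$. For the rest of the section we assume that
$$
\dim R=y+1\ge1 .
$$

\subsection{The variety $Y$ and the sheaves $\cM_n$}
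Choose $e\ge1$ such that the Veronese ring $\bigoplus_aR_{ae}$ is generated by $R_e$. Let $X$ be its $\Proj$. This is an integral projective scheme of dimension $y$ with function field $K_0$. It is covered by the affine open sets $X_v$, $0\ne v\in R_e$.

For $n\in\ZZ$, let $\cF_n$ be the coherent sheaf on $X$ associated to $\bigoplus_aM_{n+ae}$. Thus
$$
\cF_n(X_v)=M[v^{-1}]_n\subseteq(M_K)_n\qquad\text{and}\qquad\cF_{n+e}=\cF_n(1).
$$

\begin{lemma}\label{lem.Y}
There is a birational morphism $\rho:Y\to X$, with $Y$ integral, projective, and Cohen--Macaulay, such that $\cM_n:=\rho^*\cF_n/(\text{\rm torsion})$ is locally free for all $n$.
\end{lemma}

\begin{proof}
Only the indices $0\le n<e$ matter. For $a\gg0$, each $\cF_n(a)$ is a quotient of a trivial bundle, and so defines a rational map from $X$ to a Grassmannian. Let $X'$ be the closure of the graph of the product of these maps. Apply Theorem \ref{thm.macaulay} to $X'$ to obtain $Y$.

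On $Y$, the pullback of the tautological quotient bundle and the sheaf $\rho^*(\cF_n(a))/(\text{torsion})$ are torsion-free quotients of the same trivial bundle. They agree at the generic point, so they are equal.
\end{proof}

Let $\cL=\rho^*\cO_X(1)$. It is the subsheaf of the constant sheaf $K_e$ generated by $R_e$. Likewise $\cM_n$ is the $\cO_Y$-submodule of the constant sheaf $(M_K)_n$ that is generated over $\rho^{-1}(X_v)$ by $M[v^{-1}]_n$. Checking on these generators gives
\begin{equation}\label{eq.Mn}
\cM_{n+e}=\cL\cM_n\cong\cL\otimes\cM_n,\qquad[\cM_n,\cM_{n'}]\subseteq\cM_{n+n'},\qquad\phi(\cM_n)\subseteq\cM_{n+b}
\end{equation}
for every $R$-linear endomorphism $\phi$ of $M$ of degree $b$.

Let $\cE=\cM_0\oplus\dots\oplus\cM_{e-1}$. It is a non-zero vector bundle. Fix an effective Cartier divisor $H$ on $Y$ such that $\cO_Y(H)$ is very ample. (If $y=0$, then $H=0$.)

\begin{lemma}\label{lem.vanish}
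There is an integer $r\ge1$ such that $H^0(Y,\cE(rH))\ne0$ and, for all $a\ge0$ and $l\ge r$,
\begin{align}
H^i\big(Y,\cE\otimes\cL^{a}(lH)\big)&=0\qquad\text{for }i>0,\label{eq.van1}\\
H^i\big(Y,\cE\otimes\cL^{-a}(-lH)\big)&=0\qquad\text{for }i<y.\label{eq.van2}
\end{align}
\end{lemma}

\begin{proof}
Let $\cG$ be a coherent sheaf on $Y$ and let $s=\dim_kR_e$. By Serre vanishing there is an $r$ such that $\cG\otimes\cL^a(lH)$ has no higher cohomology when $0\le a<s$ and $l\ge r$. Since $R_e$ generates $\cL$, there is an exact Koszul complex of vector bundles
$$
0\to\cL^{a-s}\to\dots\to(\cL^{a-1})^{\oplus s}\to\cL^a\to0 .
$$
It stays exact after tensoring with $\cG(lH)$. By induction on $a$, the sheaf $\cG\otimes\cL^a(lH)$ has no higher cohomology for all $a\ge0$ and $l\ge r$.

Taking $\cG=\cE$ gives \eqref{eq.van1}. Taking $\cG=\cE^\vee\otimes\omega_Y$ gives \eqref{eq.van2}, by Serre duality on the Cohen--Macaulay scheme $Y$. Finally, increase $r$ so that $\cE(rH)$ is globally generated.
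\end{proof}

\subsection{The module $N^\circ$}
Fix $r$ as in Lemma \ref{lem.vanish} and let $\cQ=\cO_Y(2rH)$, so that $1\in H^0(Y,\cQ)\subseteq K_0$. Define
\begin{align*}
R'&:=R\big[H^0(Y,\cQ)\,t\big]\;\subseteq\;K[t],\\
N^\circ&:=\bigoplus_{n\ge0}\;\bigoplus_{j\ge0}H^0\big(Y,\cM_n((2j+1)rH)\big)\,t^j\;\subseteq\;M_K[t].
\end{align*}
The ring $R'$ is a base ring and a domain. It lies between $R[t]$ and $K[t]$, so its dimension is $y+2$. By \eqref{eq.Mn}, $N^\circ$ is stable under every $R$-linear endomorphism of $M$ of degree $\ge0$. In particular it is stable under $R$, and it is a graded $R'$-module.

Only odd multiples of $rH$ occur in $N^\circ$. As a result, one of \eqref{eq.van1} and \eqref{eq.van2} will apply to every summand in the next proof.

\begin{lemma}\label{lem.CM}
The $R'$-module $N^\circ$ is finitely generated and Cohen--Macaulay of dimension $y+2$.
\end{lemma}

\begin{proof}
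Let $p:W\to Y$ be the $\PP^1$-bundle $\mathbf{Proj}\,\Sym(\cL\oplus\cQ)$ and let $\cN=p^*(\cE(rH))$. For $l\in\ZZ$,
$$
p_*\cO_W(l)=\bigoplus_{\substack{a+j=l\\a,\,j\ge0}}\cL^a\otimes\cQ^j
\qquad\text{and}\qquad
R^1p_*\cO_W(l)=\bigoplus_{\substack{a+j=l\\a,\,j<0}}\cL^a\otimes\cQ^j .
$$
At most one of these is non-zero, so
$$
H^i(W,\cN(l))=\bigoplus_{\substack{a+j=l\\a,\,j\ge0}}H^i\big(Y,\cE\otimes\cL^a((2j+1)rH)\big)\;\oplus\bigoplus_{\substack{a+j=l\\a,\,j<0}}H^{i-1}\big(Y,\cE\otimes\cL^a((2j+1)rH)\big).
$$
By \eqref{eq.van1} the first sum is zero unless $i=0$. By \eqref{eq.van2} the second is zero unless $i=y+1$. Hence
\begin{itemize}
\item[(i)] $H^0(W,\cN(l))=0$ for $l<0$, and $\bigoplus_lH^0(W,\cN(l))=N^\circ$;
\item[(ii)] $H^i(W,\cN(l))=0$ for $1\le i\le y$ and all $l$;
\item[(iii)] $H^i(W,\cN(l))=0$ for all $i>0$ and $l\ge0$.
\end{itemize}

The vector space $V=R_e\oplus H^0(Y,\cQ)t$ generates $\cO_W(1)$. It therefore defines a morphism $\psi:W\to\Proj S$, where $S=\Sym_k(V)$ has its standard grading. For $l\gg0$, the sheaf $(R^i\psi_*\cN)(l)$ is globally generated and its space of sections is $H^i(W,\cN(l))$. So $R^i\psi_*\cN=0$ for $i>0$, by (iii). Thus (i) and (ii) also hold for the coherent sheaf $\cG=\psi_*\cN$ on $\Proj S$.

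By (i), $N^\circ=\bigoplus_{l\in\ZZ}H^0(\cG(l))$, with $S$ acting through the evident map $S\to R'$. Only the terms with $l\ge0$ are non-zero, so $N^\circ$ is a finitely generated $S$-module. Let $\fm=VS$. Then $H^0_\fm(N^\circ)=H^1_\fm(N^\circ)=0$, and by (ii)
$$
H^{i+1}_\fm(N^\circ)=\bigoplus_lH^i(\cG(l))=0\qquad\text{for }1\le i\le y .
$$
Hence $N^\circ$ has depth at least $y+2$ over $S$. Since $R'$ is finite over $S$, the same is true over $R'$. As $N^\circ\ne0$ and $\dim R'=y+2$, the lemma follows.
\end{proof}

\subsection{Closing up under the bracket}
The module $N^\circ$ need not be a Lie subalgebra, and its part of degree zero in $t$ need not lie in $M$. Multiplying by an element of $R$ corrects both defects.

\begin{proof}[Proof of Proposition \ref{prop.thick}]
The set $\rho(H)$ is a proper closed subset of $X$, so a non-zero form of positive degree vanishes on it. A high power of that form is a non-zero element $f_1\in R_{ce}$, with $c\ge1$, that lies in $H^0(Y,\cL^c(-rH))$. By \eqref{eq.Mn},
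$$
[N^\circ,N^\circ]\;\subseteq\;\bigoplus_{n,\,j\ge0}H^0\big(Y,\cM_n((2j+2)rH)\big)\,t^j .
$$
Therefore $f_1[N^\circ,N^\circ]\subseteq N^\circ$.

Let $\h^\circ=N^\circ\cap M_K$ be the sum of the terms with $j=0$. It contains $H^0(Y,\cE(rH))$, so it is non-zero. It is the image of $N^\circ$ under $t\mapsto0$, so it is finitely generated over $R$, by Lemma \ref{lem.CM}. Choose a non-zero homogeneous $f_2\in R$ such that $f_2\h^\circ\subseteq M$.

Let $f=f_1f_2$, and put $N:=fN^\circ$ and $\h:=f\h^\circ$. Since $\deg f>0$, $N$ is concentrated in positive degrees. It is isomorphic to a shift of $N^\circ$, which gives (1). It is homogeneous with respect to the degree in $t$, which gives (2). For (3),
$$
[N,N]=ff_2\cdot f_1[N^\circ,N^\circ]\subseteq fN^\circ=N .
$$
Finally (4) holds for $N^\circ$, and hence for $N$.
\end{proof}

\section{Free covers of finite Lie algebras}\label{sec.cover}

In this section we prove Theorem \ref{thm.cover}. Let $Z$ be a base ring and $\g$ a finite Lie $Z$-algebra. The zero Lie algebra has a free cover, and $\g$ satisfies the ascending chain condition on ideals. By noetherian induction it is enough to prove the following.

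\begin{proposition}\label{prop.step}
If $\g\ne0$ and $\g/\h$ has a free cover for every non-zero ideal $\h$, then $\g$ has a free cover.
\end{proposition}

We keep these hypotheses until the end of the section, and set $d=\dim Z+1$.

\subsection{The ideal $\h$ and the Lie algebra $\g^+$}
Let $\fp$ be maximal among the associated primes of the $Z$-module $\g$. It is homogeneous. Define
$$
R=Z/\fp\qquad\text{and}\qquad M=\{x\in\g\mid\fp x=0\}.
$$
Then $M$ is a non-zero ideal of $\g$. An associated prime of $M$ contains $\fp$ and is associated to $\g$, so it equals $\fp$. Hence $M$ is torsion-free over $R$.

Apply Proposition \ref{prop.thick} with $m=d-\dim R\ge1$. We obtain a base ring $R'=R\oplus J$ of dimension $d$, where $J=R'\cap(\mathbf t)K[\mathbf t]$, and a finite Lie $R'$-algebra $N=\h\oplus N^+$ that is Cohen--Macaulay of dimension $d$. We let $Z$ act on $N$ through $Z\to R\subseteq R'$. We write $\varepsilon$ for both of the maps $R'\to R$ and $N\to\h$ given by $\mathbf t\mapsto0$.

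For $x\in\g$, let $D_x$ be the $K[\mathbf t]$-linear extension of $(\ad x)|_M$ to $M_K[\mathbf t]$. The map $x\mapsto D_x$ is a $Z$-linear action of $\g$ by derivations, and $D_x=[x,-]$ when $x\in M$. By Proposition \ref{prop.thick}(4), $D_x$ preserves $N$. It also preserves the degree in $\mathbf t$, so it preserves $\h$ and $N^+$. In particular, $\h$ is a non-zero ideal of $\g$.

Form the semidirect product of Lie $Z$-algebras
$$
\g^+:=\g\ltimes N^+ .
$$
The kernel of $\g^+\to\g\to\g/\h$ is $\h\oplus N^+=N$, with its original bracket, and $x\in\g$ acts on this kernel as $D_x$.

\subsection{The extension $\fe$}
By hypothesis and \S\ref{ssec.covers}, there is a free cover
$$
\alpha:Z_1\to Z,\qquad\beta:\ff\to\g/\h
$$
with $\alpha$ surjective. We regard all $Z$-modules as $Z_1$-modules via $\alpha$, and form the fiber product of Lie $Z_1$-algebras
$$
\fe:=\ff\times_{\g/\h}\g^+ .
$$

Since $\ff$ is a free module, $\beta$ lifts to a graded $Z_1$-linear map $\sigma:\ff\to\g$. Define a $Z_1$-bilinear map $\omega:\ff\times\ff\to\h\subseteq N$ by
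$$
\omega(x,x')=[\sigma x,\sigma x']-\sigma[x,x'].
$$
We identify $\ff\oplus N$ with $\fe$ by $(x,n)\mapsto(x,\sigma x+n)$. The bracket of $\fe$ is then
\begin{equation}\label{eq.e}
\big[(x,n),(x',n')\big]=\Big([x,x'],\;\omega(x,x')+D_{\sigma x}n'-D_{\sigma x'}n+[n,n']\Big).
\end{equation}
The composition $\fe\to\g^+\to\g$ is the Lie homomorphism
\begin{equation}\label{eq.pi0}
\pi_0(x,n)=\sigma x+\varepsilon(n).
\end{equation}
It is surjective because $\varepsilon(N)=\h$ and $\beta$ is surjective.

\subsection{A common ring of scalars}
The summand $\ff$ is free over $Z_1$, whereas $N$ is Cohen--Macaulay over $R'$. The next lemma provides one ring that serves both and also maps to $Z$.

\begin{lemma}\label{lem.C}
There are a Cohen--Macaulay base ring $C$ of dimension $d$, a graded homomorphism $Z_1\to C$, and graded $Z_1$-algebra homomorphisms
$$
\lambda:C\to R'\qquad\text{and}\qquad\gamma:C\to Z
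$$
such that $\lambda$ is surjective and $\varepsilon\lambda(c)=\gamma(c)+\fp$ for all $c\in C$.
\end{lemma}

\begin{proof}
Choose homogeneous elements $u_1,\dots,u_l\in J$ that generate $R'$ as an $R$-algebra. Let $P=Z_1[T_1,\dots,T_l]$ with $\deg T_i=\deg u_i$. Define $Z_1$-algebra homomorphisms $\lambda:P\to R'$ and $\gamma:P\to Z$ by $\lambda(T_i)=u_i$ and $\gamma(T_i)=0$. Both are surjective. The identity $\varepsilon\lambda(c)=\gamma(c)+\fp$ holds on $Z_1$ and on each $T_i$, so it holds on $P$.

Let $I=\ker\lambda\cap\ker\gamma$. Then $\dim P/I=\max\{\dim R',\dim Z\}=d$. By \S\ref{ssec.CM}(c), $I$ contains a homogeneous regular sequence of length $\dim P-d$. Let $C$ be the quotient of $P$ by that sequence.
\end{proof}

\subsection{The Lie algebra $\widetilde\g$}
Let $C$ act on $N$ through $\lambda$. On the finitely generated, positively graded $C$-module
$$
\widetilde\g:=(C\otimes_{Z_1}\ff)\oplus N
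$$
define a bracket by
\begin{equation}\label{eq.bracket}
\big[(c\otimes x,n),(c'\otimes x',n')\big]=\Big(cc'\otimes[x,x'],\;cc'\omega(x,x')+cD_{\sigma x}n'-c'D_{\sigma x'}n+[n,n']\Big).
\end{equation}
This is well-defined because $\omega$ is $Z_1$-bilinear and $x\mapsto D_{\sigma x}$ is $Z_1$-linear. It is $C$-bilinear because each $D_{\sigma x}$ is $R'$-linear and the bracket of $N$ is $R'$-bilinear. It respects the grading. Define
$$
\pi:\widetilde\g\to\g,\qquad\pi(c\otimes x,n)=\gamma(c)\,\sigma x+\varepsilon(n).
$$

\begin{lemma}\label{lem.glue}
The bracket \eqref{eq.bracket} makes $\widetilde\g$ a finite Lie $C$-algebra, and $\pi$ is a surjective $\gamma$-semilinear homomorphism of graded Lie algebras.
\end{lemma}

\begin{proof}
Let $\iota:\fe\to\widetilde\g$ be the $Z_1$-linear map $(x,n)\mapsto(1\otimes x,n)$. Comparing \eqref{eq.e} with \eqref{eq.bracket} shows that $\iota$ preserves brackets. Since $\fe$ is a Lie algebra, the identities $[\xi,\xi]=0$ and $[\xi,\eta]=-[\eta,\xi]$, and the Jacobi identity, hold for elements of $\iota(\fe)$. These elements generate $\widetilde\g$ as a $C$-module and the bracket is $C$-bilinear, so the identities hold on $\widetilde\g$.

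If $c\in C$ and $n\in N$, then $\varepsilon(cn)=\varepsilon\lambda(c)\,\varepsilon(n)=\gamma(c)\,\varepsilon(n)$ by Lemma \ref{lem.C}. Hence $\pi$ is $\gamma$-semilinear. By \eqref{eq.pi0}, $\pi\iota=\pi_0$. So $\pi$ is surjective, and $\pi[\xi,\eta]=[\pi\xi,\pi\eta]$ for $\xi,\eta\in\iota(\fe)$. Both sides of this equation are $\gamma$-semilinear in each variable, so it holds on $\widetilde\g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.step} and Theorem \ref{thm.cover}]
The module $C\otimes_{Z_1}\ff$ is free over the $d$-dimensional Cohen--Macaulay ring $C$. Since $\lambda$ is surjective, $N$ is a Cohen--Macaulay $C$-module of dimension $d$. Hence so is $\widetilde\g$.

Let $Z'\subseteq C$ be a graded polynomial subring over which $C$ is finite. By \S\ref{ssec.CM}(b), $\widetilde\g$ is free of finite rank over $Z'$. By Lemma \ref{lem.glue}, the maps $\gamma|_{Z'}:Z'\to Z$ and $\pi:\widetilde\g\to\g$ form a free cover.
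\end{proof}

\section{Relation to algebras that are finite over their centers}\label{sec.assoc}

We now pass from Lie algebras to associative algebras. We will use the Artin--Tate lemma: if a finitely generated $k$-algebra is a finite module over its center, then the center is finitely generated \cite[Lem.~13.9.10]{MR}.

\subsection{Graded algebras}

\begin{lemma}\label{lem.unimodular}
The Lie algebra $\g'$ in Theorem \ref{thm.cover} can be chosen so that $\tr(\ad x)=0$ for all $x\in\g'$.
\end{lemma}

\begin{proof}
Start with any $\g'$ given by the theorem. The map $\chi:\g'\to Z'$, $\chi(x)=\tr(\ad x)$, is graded and $Z'$-linear, and it vanishes on $[\g',\g']$. Form $\g''=\g'\ltimes Z'w$, where $\deg w=1$ and $[x,w]=-\chi(x)w$. For $x\in\g'$ the trace of $\ad x$ on $\g''$ is $\chi(x)-\chi(x)=0$. The trace of $\ad w$ is zero because $(\ad w)^2=0$. Replace $\g'$ by $\g''$ and send $w$ to $0$.
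\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The center $Z$ of $B$ is a graded subalgebra, so it is a base ring. With the commutator bracket, $\g=B_{\ge1}$ is a finite Lie $Z$-algebra. Choose $\alpha:Z'\to Z$ and $\beta:\g'\to\g$ as in Lemma \ref{lem.unimodular}, and let $A=U_{Z'}(\g')$.

Via $\alpha$, $B$ is a $Z'$-algebra and $\beta:\g'\to B$ is a homomorphism of Lie $Z'$-algebras. So $\beta$ extends to a graded algebra homomorphism $A\to B$. Its image contains $k$ and $B_{\ge1}$, so it is surjective. Properties (1)--(4) are given by Proposition \ref{prop.U}.
\end{proof}

\subsection{Orders and fat points}\label{ssec.orders}

\begin{corollary}\label{cor.orders}
Let $X$ be a projective $k$-scheme and $\cA$ a coherent sheaf of $\cO_X$-algebras. There are an algebra $A$ with properties {\rm(1)--(4)} of Theorem \ref{thm.main} and a homogeneous ideal $I\subseteq A$ such that $\QGr(A/I)$ is equivalent to the category of quasi-coherent $\cA$-modules.
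\end{corollary}

\begin{proof}
Fix a very ample $\cO_X(1)$ and let $B=k\oplus\bigoplus_{n\ge1}H^0(X,\cA(n))$. The homogeneous coordinate ring of $X$ maps to the center of $B$, and $B$ is a finite module over it. By Serre's theorem, $\QGr(B)$ is the category of quasi-coherent $\cA$-modules. Now apply Theorem \ref{thm.main}.
\end{proof}

Suppose that $k$ is algebraically closed and $\cA$ is Azumaya of degree $m>1$. For a closed point $x\in X$, let $V_x$ be the simple module over the fiber $\cA|_x\cong M_m(k)$. Then
$$
F_x:=\bigoplus_{n\ge0}V_x\otimes\cO_X(n)|_x
$$
is a graded $B$-module, and hence a graded $A$-module, with Hilbert series $m(1-t)^{-1}$. Since $\cA(n)$ is globally generated for $n\gg0$, every non-zero graded submodule of $F_x$ has finite codimension. Thus $F_x$ is a simple object of $\QGr(A)$; i.e., it is a fat point of multiplicity $m$ in $\Projnc(A)$.

\subsection{Homogenization and ungraded algebras}

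\begin{lemma}\label{lem.homog}
Let $Z_0$ be a finitely generated commutative $k$-algebra and $\g_0$ a Lie $Z_0$-algebra that is a finite $Z_0$-module, neither being graded. There are a polynomial ring $Z'$, a finite Lie $Z'$-algebra $\g'$ that is a free module and satisfies $\tr\circ\ad=0$, a surjection $Z'\to Z_0$, and a surjective semilinear Lie homomorphism $\g'\to\g_0$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ generate the module $\g_0$, and write $[x_i,x_j]=\sum_l\zeta_{ijl}x_l$. Choose algebra generators $z_1,\dots,z_d$ for $Z_0$ that include all the $\zeta_{ijl}$. Let $h$ be an indeterminate of degree one, and define
$$
Z=k[h,z_1h,\dots,z_dh]\subseteq Z_0[h]\qquad\text{and}\qquad\g=\sum_iZ\,x_ih\subseteq\g_0[h].
$$
Since $[x_ih,x_jh]=\sum_l(\zeta_{ijl}h)(x_lh)$, $\g$ is a finite Lie algebra over the base ring $Z$. Setting $h=1$ gives surjections $Z\to Z_0$ and $\g\to\g_0$. Compose these with the maps in Lemma \ref{lem.unimodular}.
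\end{proof}

\begin{corollary}\label{cor.ungraded}
The following conditions on a $k$-algebra $B$ are equivalent:
\begin{enumerate}
\item $B$ is generated by a finitely generated central subalgebra $Z_0$ together with a finite $Z_0$-submodule that is closed under commutators;
\item $B$ is a homomorphic image of one of the algebras $U_Z(\g)$ in Proposition \ref{prop.U}.
\end{enumerate}
When they hold, $U_Z(\g)$ can be chosen to have properties {\rm(1)--(4)} of Theorem \ref{thm.main}. They hold for every finitely generated algebra that is finite over its center.
\end{corollary}

\begin{proof}
If (2) holds, the images of $Z$ and $\g$ give (1). If (1) holds, apply Lemma \ref{lem.homog} to the given submodule. The resulting map $U_{Z'}(\g')\to B$ is surjective, and Proposition \ref{prop.U} gives the stated properties. For the last sentence, let $Z_0$ be the center and let the submodule be $B$.
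\end{proof}

\section{Positive characteristic}\label{sec.charp}

In this section $k$ has characteristic $p>0$.

\subsection{Quotients of PI regular algebras}
Stafford and Zhang proved that a noetherian connected graded PI algebra of finite global dimension is a finite module over its center \cite[Cor.~1.2]{SZ2}. That property passes to homomorphic images. It turns out to be the only constraint on them besides finite generation.

\begin{theorem}\label{thm.charp}
A $k$-algebra $B$ is a homomorphic image of a noetherian PI Artin--Schelter regular algebra if and only if it is finitely generated and is a finite module over its center. If such a $B$ is connected graded, the surjection can be chosen to be graded.
\end{theorem}

\begin{proof}
($\Rightarrow$) A noetherian connected graded algebra is finitely generated, so this follows from the theorem of Stafford and Zhang.

($\Leftarrow$) By Corollary \ref{cor.ungraded}, or by Theorem \ref{thm.main} in the graded case, $B$ is a quotient of a noetherian Artin--Schelter regular algebra that is finite over its center. Such an algebra is PI.
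\end{proof}

\subsection{Poisson algebras}
There is a parallel problem of embedding a singular Poisson space in a smooth one. It has been studied in characteristic zero by Egilsson \cite{Eg} and Davis \cite{Dav}. In characteristic $p$ an embedding always exists.

\begin{corollary}\label{cor.poisson}
Let $P$ be a Poisson $k$-algebra that is finitely generated as a commutative algebra. There are a Poisson bracket on a polynomial ring $S$ in finitely many variables and a surjective Poisson homomorphism $S\to P$.
\end{corollary}

\begin{proof}
Let $Z_0$ be the subalgebra generated by the $p^{\rm th}$ powers of a finite set of generators for $P$. Then $\{Z_0,P\}=0$ and $P$ is a finite $Z_0$-module. So $P$ is a Lie $Z_0$-algebra to which Lemma \ref{lem.homog} applies. Let $Z'$ and $\g'$ be as in that lemma.

The algebra $S=\Sym_{Z'}(\g')$ is a polynomial ring over $k$, and the bracket of $\g'$ extends uniquely to a $Z'$-bilinear Poisson bracket on $S$. The induced map $S\to P$ is surjective. It preserves brackets of elements of $Z'$ and $\g'$, and these generate $S$, so it is a Poisson homomorphism.
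\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV}
M.~Artin, J.~Tate, and M.~Van~den Bergh.
Some algebras associated to automorphisms of elliptic curves.
In {\em The Grothendieck Festschrift, Vol.~I}, Progr. Math. 86, pages 33--85. Birkh\"auser, 1990.

\bibitem{AZ}
M.~Artin and J.~J. Zhang.
Noncommutative projective schemes.
{\em Adv. Math.}, 109:228--287, 1994.

\bibitem{BH}
W.~Bruns and J.~Herzog.
{\em Cohen--Macaulay rings}.
Cambridge University Press, revised edition, 1998.

\bibitem{Ces}
K.~\v{C}esnavi\v{c}ius.
Macaulayfication of Noetherian schemes.
{\em Duke Math. J.}, 170:1419--1455, 2021.

\bibitem{CC}
N.~T. Cuong and D.~T. Cuong.
Local cohomology annihilators and Macaulayfication.
{\em Acta Math. Vietnam.}, 42:37--60, 2017.

\bibitem{CH}
S.~D. Cutkosky and H.~T. H\`a.
Arithmetic Macaulayfication of projective schemes.
{\em J. Pure Appl. Algebra}, 201:49--61, 2005.

\bibitem{Dav}
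B.~L. Davis.
Embedding dimensions of Poisson spaces.
{\em Int. Math. Res. Not.}, (34):1805--1839, 2002.

\bibitem{Eg}
A.~S. Egilsson.
On embedding the $1:1:2$ resonance space in a Poisson manifold.
{\em Electron. Res. Announc. Amer. Math. Soc.}, 1:48--56, 1995.

\bibitem{Jac}
N.~Jacobson.
A note on Lie algebras of characteristic $p$.
{\em Amer. J. Math.}, 74:357--359, 1952.

\bibitem{Kaw00}
T.~Kawasaki.
On Macaulayfication of Noetherian schemes.
{\em Trans. Amer. Math. Soc.}, 352:2517--2552, 2000.

\bibitem{Kaw02}
T.~Kawasaki.
On arithmetic Macaulayfication of Noetherian rings.
{\em Trans. Amer. Math. Soc.}, 354:123--149, 2002.

\bibitem{KKZ}
E.~Kirkman, J.~Kuzmanovich, and J.~J. Zhang.
Noncommutative complete intersections.
{\em J. Algebra}, 429:253--286, 2015.

\bibitem{LL}
T.~Lambre and P.~Le~Meur.
Duality for differential operators of Lie--Rinehart algebras.
{\em Pacific J. Math.}, 297:405--454, 2018.

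\bibitem{LBS}
L.~Le~Bruyn and S.~P. Smith.
Homogenized $\mathfrak{sl}(2)$.
{\em Proc. Amer. Math. Soc.}, 118:725--730, 1993.

\bibitem{LBV}
L.~Le~Bruyn and M.~Van~den Bergh.
On quantum spaces of Lie algebras.
{\em Proc. Amer. Math. Soc.}, 119:407--414, 1993.

\bibitem{Lev}
T.~Levasseur.
Some properties of non-commutative regular graded rings.
{\em Glasgow Math. J.}, 34:277--300, 1992.

\bibitem{MR}
J.~C. McConnell and J.~C. Robson.
{\em Noncommutative Noetherian rings}.
American Mathematical Society, revised edition, 2001.

\bibitem{RRZ}
M.~Reyes, D.~Rogalski, and J.~J. Zhang.
Skew Calabi--Yau algebras and homological identities.
{\em Adv. Math.}, 264:308--354, 2014.

\bibitem{ShV}
B.~Shelton and M.~Vancliff.
Embedding a quantum rank three quadric in a quantum $\PP^3$.
{\em Comm. Algebra}, 27:2877--2904, 1999.

\bibitem{SZ1}
J.~T. Stafford and J.~J. Zhang.
Examples in non-commutative projective geometry.
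{\em Math. Proc. Cambridge Philos. Soc.}, 116:415--433, 1994.

\bibitem{SZ2}
J.~T. Stafford and J.~J. Zhang.
Homological properties of (graded) Noetherian PI rings.
{\em J. Algebra}, 168:988--1026, 1994.

\bibitem{TV}
J.~Tate and M.~Van~den Bergh.
Homological properties of Sklyanin algebras.
{\em Invent. Math.}, 124:619--647, 1996.

\bibitem{VV}
M.~Vancliff and K.~Van~Rompay.
Embedding a quantum nonsingular quadric in a quantum $\PP^3$.
{\em J. Algebra}, 195:93--129, 1997.

\end{thebibliography}

\end{document}
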